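\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bs}{\mathsf{s}}
\newcommand{\bt}{\mathsf{t}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Cour}[1]{[\![#1]\!]}
\newcommand{\pair}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Multiplicative Dirac structures with poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

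\begin{abstract}
Ortiz proved that multiplicative Dirac structures on a source simply connected Lie groupoid correspond to morphic Dirac structures on its Lie algebroid. We extend this theorem to Dirac structures with poles, on smooth, real analytic and holomorphic groupoids. The Lie functor remains injective but is no longer surjective. We show that its image consists exactly of the structures whose poles are apparent singularities of certain linear differential equations on the base. In the analytic case this is an algebraic condition along each polar hypersurface. For meromorphic Lie bialgebroids and IM-$2$-forms it is the vanishing of a residue.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \textbf{Dirac structure} on a manifold $Z$ is a subbundle of $\TT Z=TZ\oplus T^*Z$ which is Lagrangian for the natural pairing and involutive for the Courant bracket \cite{C}. If $G\rightrightarrows M$ is a Lie groupoid with Lie algebroid $A$, then $\TT G$ is a Lie groupoid and $\TT A$ is a Lie algebroid, both over $TM\oplus A^*$. A Dirac structure on $G$ is \textbf{multiplicative} if it is a subgroupoid of $\TT G$, and a linear Dirac structure on $A$ is \textbf{morphic} if it is a subalgebroid of $\TT A$. The main theorem of Ortiz \cite{O} states that the Lie functor is a bijection between the two classes when $G$ is source simply connected. It contains the integration of Lie bialgebroids \cite{MX2}, of IM-$2$-forms \cite{BCWZ,BCO} and of morphic foliations \cite{H,JO}.

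Li-Bland \cite{LB} extended this correspondence to other multiplicative Courant algebroids, and Jotz Lean \cite{J} described its infinitesimal side by Dirac bialgebroids. Li-Bland and Meinrenken \cite{LBM} integrated Manin pairs over groupoids which need not be source simply connected. In all of these works a Dirac structure is a subbundle defined everywhere. This leaves out several natural objects:
\begin{itemize}
\item[i)] \textit{Poisson groupoids with poles}: classical dynamical $r$-matrices are meromorphic, and so are the multiplicative bivectors which they define \cite{EV}.
\item[ii)] \textit{Closed multiplicative $2$-forms with poles}: the graph of a singular $2$-form extends to a subbundle only in special situations \cite{Bl}.
\item[iii)] \textit{Multiplicative foliations of complex groupoids}: a holomorphic foliation is usually a subbundle of the tangent bundle only on a dense open set.
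\end{itemize}
We therefore consider \textbf{meromorphic Dirac structures}. These are defined on a dense open set, and near every point they are spanned by sections whose wedge product vanishes to at most finite order. The definition makes sense on smooth manifolds as well as on analytic ones.

One cannot treat them by applying \cite{O} over the open set $U\subseteq M$ where there are no poles. The source fibers of $G|_U$ need not be connected or simply connected, and a structure on $G|_U$ may have essential singularities on $G$. In fact the literal extension of Ortiz's theorem is false (Example \ref{ex:fol}).

Our main result, Theorem \ref{thm:main}, gives the exact statement. A morphic meromorphic Dirac structure determines an explicit first order operator $D_a$ on $M$ for each section $a$ of $A$. We call its poles \emph{apparent} if the equations $(\partial_\tau+D_a)\psi=0$, for $a$ in a local frame, have local meromorphic fundamental solutions. We prove that \emph{for every source simply connected $G$, the Lie functor is a bijection from multiplicative meromorphic Dirac structures on $G$ onto morphic meromorphic Dirac structures on $A$ with apparent poles}. The condition is local on $M$, and nothing is assumed about the position of the poles relative to the orbits. Ortiz's theorem is the case without poles.

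For real analytic and holomorphic groupoids we prove more.
\begin{itemize}
\item Poles are apparent if and only if there is an invariant lattice along each polar hypersurface (Theorem \ref{thm:lattice}).
\item There is no obstruction when an integer, the defect, is at most $1$. This bound is sharp (Corollary \ref{cor:defect}).
\item A meromorphic Lie bialgebroid or IM-$2$-form integrates if and only if its residues vanish (Corollary \ref{cor:res}).
\item For $G$ holomorphic and Hausdorff, every morphic meromorphic Dirac structure integrates once $A$ is twisted by the polar divisor (Corollary \ref{cor:twist}).
\end{itemize}

Several ingredients come from earlier work. In the absence of poles, the bundle on which $D_a$ acts underlies the Courant algebroid of \cite{J}. The idea of recovering a multiplicative structure from an action on such a double goes back to the theory of Poisson Lie groups, and it is developed for groupoids in \cite{LBM}. Proposition \ref{prop:weil} follows the pattern of Weil's regularization of birational group laws \cite{W}. Invariant lattices are a classical tool for meromorphic connections \cite{D,GL}. Twisting an algebroid by a divisor in order to integrate a connection with poles is the idea of \cite{GLP}.

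Section 2 collects facts on meromorphic functions and on $\TT G$. Sections 3 and 4 introduce the global and the infinitesimal objects. Section 5 proves the main theorem and applies it to the examples above. Section 6 discusses the limits of the result.

\subsection{Notation and conventions}

We work in the smooth or real analytic category, with $\KK=\R$, or in the holomorphic category, with $\KK=\mathbb C$. The word \textbf{regular} means smooth, real analytic or holomorphic accordingly. The last two categories form the \textbf{analytic case}. A property holds \textbf{generically} if it holds on a dense open set.

Throughout, $G$ is a source connected Lie groupoid over a connected manifold $M$, with structure maps $s,t,m$. Only $M$ and the source fibers are assumed Hausdorff. The Lie algebroid is $A=\ker(Ts)|_M$, with anchor $\rho$, and $a^r$ is the right-invariant vector field of a section $a$.

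\section{Meromorphic bundles and the direct sum groupoid}

\subsection{Meromorphic functions and subbundles}

A regular function, or section, has \textbf{finite order} at a point if its Taylor series there is not zero. This is an open condition, and it is preserved by products of functions. A \textbf{meromorphic function} is a generically defined regular function which, near every point, has the form $F/q$ with $F,q$ regular and $q$ of finite order. We identify objects which agree generically.

Write $\cO_x\subseteq\cM_x$ for the rings of regular and meromorphic germs at $x$. The ring $\cM_x$ is local: its units are the quotients of two germs of finite order. In the analytic case it is the usual field of meromorphic germs. Derivatives of meromorphic functions, and their pullbacks by submersions, are meromorphic.

A \textbf{meromorphic subbundle} of a vector bundle $W$ is a generically defined subbundle which, near every point, is generically spanned by regular sections $w_1,\dots,w_r$ with $w_1\wedge\dots\wedge w_r$ of finite order. Equivalently, its meromorphic sections locally form a direct summand of those of $W$. Hence annihilators, pullbacks by submersions, and preimages under surjective regular bundle maps are again meromorphic subbundles.

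A quotient $W_1/W_2$ of meromorphic subbundles of $W$ is called a \textbf{meromorphic bundle}. It has local meromorphic frames. Each of them lifts to part of a meromorphic frame of $W$ adapted to $W_2\subseteq W_1$. A \textbf{denominator} of the frame is a function $q$ of finite order such that the matrix of this frame of $W$, and its inverse, become regular after multiplication by $q$. The frame can be pulled back by any regular map $j$ for which $j^*q$ has finite order. We obtain such maps from the following observation.

\begin{lemma}\label{lem:slice}
If $q(u,y)$ has finite order at $(0,x)$, then $q(u,\cdot)$ has finite order at $x$ for some arbitrarily small values of $u$.
\end{lemma}

\begin{proof}
For some $\alpha$, the germ at $0$ of $u\mapsto\partial_y^\alpha q(u,x)$ is not zero.
\end{proof}

Over $\R$ the poles of a function may disconnect its domain, so the next lemma needs an argument.

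\begin{lemma}\label{lem:descent}
Let $\pi:Z\to Y$ be a surjective submersion with connected fibers. A meromorphic function $f$ on $Z$ whose derivative along the fibers vanishes is the pullback of a meromorphic function on $Y$.
\end{lemma}

\begin{proof}
It suffices to treat germs, since the germ on $Y$ obtained from $z\in Z$ is then locally constant as $z$ moves in a fiber. By induction on the fiber dimension we may take $Z=Y\times I$, where $I$ is an interval or a disc with coordinate $u$. Write $f=F/q$ with $q$ of finite order everywhere. Then $q\,\partial_uF=F\,\partial_uq$. We claim that
\begin{equation}\label{eq:cross}
F(y,u)\,q(y,u')=F(y,u')\,q(y,u).
\end{equation}
In the analytic case this holds near a point $(y,u,u)$ with $q(y,u)\ne0$, and hence everywhere.

In the smooth case, say that a function is $u$-flat at $z$ if it vanishes there with all its $u$-derivatives. Suppose that $q$ is $u$-flat at $z$. Choose $\alpha$ of minimal length such that $\partial_y^\alpha q$ is not $u$-flat at $z$, and choose $j$ with $\partial_u^j\partial_y^\alpha q(z)\neq0$. Write $\partial_y^\alpha=\partial_{y_i}\partial_y^{\alpha'}$ and put $h=\partial_u^j\partial_y^{\alpha'}q$. Then $h(z)=\partial_uh(z)=0$ and $dh(z)\ne0$. So $z$ is a critical point of the projection of the hypersurface $\{h=0,\ dh\neq0\}$ to $Y$. There are countably many possible $h$. By Sard's theorem, for almost every $y$ all zeros of $q(y,\cdot)$ have finite order, and are therefore isolated.

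For such $y$, the quotient $F/q$ is constant between these zeros. The constants on the two sides of a zero of order $j$ agree, since both equal $\partial_u^jF/\partial_u^jq$ at that zero. This proves \eqref{eq:cross} for almost every $y$, and by continuity for every $y$.

Finally, Lemma \ref{lem:slice} gives $u'$ such that $q(\cdot,u')$ has finite order at the point considered. By \eqref{eq:cross}, $f$ is the pullback of $F(\cdot,u')/q(\cdot,u')$.
\end{proof}

In particular, a meromorphic function on $G$ with zero derivative along the source fibers is determined by its values at generic units.

\subsection{The direct sum groupoid}\label{sec:TG}

Put $V=TM\oplus A^*$. We write $\bs,\bt:\TT G\to V$ for the source and target, $v\cdot w$ for the product, and $1_\eta$ for the unit at $\eta\in V$. The core is $C=\ker(\bs)|_M=A\oplus T^*M=V^*$, and $\partial=\bt|_C=(\rho,\rho^*)$. The elements of $\ker\bs$ over $g$ are the $c^r=c\cdot0_g$ with $c\in C_{t(g)}$.

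We use the following results of \cite[Section 5]{O}. They are local computations, valid in all three categories.
\begin{itemize}
\item[(O1)] The graph of the multiplication of $\TT G$ is Lagrangian. In particular $\pair{v\cdot w,v'\cdot w'}=\pair{v,v'}+\pair{w,w'}$, and so $\pair{c^r,v}=\pair{c,\bt v}$.
\item[(O2)] The Lie algebroid of $\TT G$ is canonically $\TT A$, and the Lie functor takes the pairing of $\TT G$ to that of $\TT A$.
\item[(O3)] Let $L\subseteq\TT G$ be a Lagrangian $\mathcal{VB}$-subgroupoid. Its Courant tensor $\mu_L=\pair{\Cour{\cdot,\cdot},\cdot}$ is a groupoid morphism $L\oplus L\oplus L\to\KK$. The Lie functor takes $L$ to a Lagrangian $\mathcal{VB}$-subalgebroid $L_A\subseteq \TT A$, and $\mu_L$ to $\mu_{L_A}$.
\end{itemize}

A local bisection $\beta$ of $G$ gives translations $l_\beta,r_\beta$, with natural lifts $\TT l_\beta,\TT r_\beta$ to $\TT G$. By the definition of the tangent and cotangent products, these lifts are the translations by the bisection $T\beta\oplus(T\beta)^\circ$ of $\TT G$. Thus $\TT r_\beta$ preserves $\bt$ and the elements $c^r$.

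For a local section $a$ of $A$, let $\beta^a_\tau(y)$ be the flow of $a^r$ starting at $1_y$, and let $\phi^a_\tau=t\circ\beta^a_\tau$ be the flow of $\rho(a)$. Let $a^l$ be the generator of $r_{\beta^a_\tau}$. The vector field $a^r-a^l$ generates conjugation by $\beta^a_\tau$. It is tangent to $M$, and on $\TT G|_M=V\oplus C$ it induces the usual Lie derivatives $\Lie_a$ on $V$ and on $C$.

The flow $\TT l_{\beta^a_\tau}$ is generated by a right-invariant vector field on $\TT G$. We denote by $\TT a:V\to\TT A$ the corresponding section. Its tangent part is $Ta$, and its image is isotropic by (O2). So this image is the sum of the tangent and conormal bundles of the graph of $a$. Finally, $c^\dagger$ denotes the core vector of $\TT A$ given by $c\in C$. Its right translate is the vertical vector $c^r$.

\section{Multiplicative meromorphic Dirac structures}

\subsection{Definition and main examples}

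A \textbf{meromorphic Dirac structure} on $Z$ is a meromorphic subbundle of $\TT Z$ which is generically a Dirac structure.

\begin{definition}\label{def:mult}
A meromorphic Lagrangian subbundle $L\subseteq\TT G$ is \textbf{multiplicative} if it is a subgroupoid over a meromorphic subbundle $E\subseteq V$, in the following sense:
\begin{itemize}
\item[(M1)] $L_g\cdot L_h\subseteq L_{gh}$ for generic composable $(g,h)$, and $L_g^{-1}=L_{g^{-1}}$ for generic $g$;
\item[(M2)] $\bs$ maps the germs of meromorphic sections of $L$ onto those of $s^*E$.
\end{itemize}
\end{definition}

\begin{remark}\label{rem:auto}
In the analytic case the existence of $E$ follows from (M1). Indeed, $L_g\cdot L_h$ is Lagrangian by (O1), so it equals $L_{gh}$. Hence $\bs(L_{gh})\subseteq\bs(L_h)$ generically, with equality because the ranks agree. Since the rings $\cM_g$ are fields, $\bs(L)$ is a meromorphic subbundle of $s^*V$. Lemma \ref{lem:descent}, applied to the ratios of its Pl\"ucker coordinates, shows that it has the form $s^*E$.
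\end{remark}

\begin{example}
The multiplicative Dirac structures of \cite{O} satisfy Definition \ref{def:mult}. If $L_M$ is any meromorphic Dirac structure on $M$, its pair groupoid gives an example on $M\times M$. In the analytic case, a meromorphic Poisson bivector, closed $2$-form or foliation gives an example whenever it is multiplicative on a dense open subgroupoid.
\end{example}

\subsection{The regular subgroupoid}

The definition does not say that $L$ is regular at any unit. We need this in order to apply the Lie functor.

\begin{proposition}\label{prop:weil}
A multiplicative meromorphic Lagrangian subbundle $L$ restricts, on a dense open subgroupoid $H\rightrightarrows U$ of $G$, to a regular $\mathcal{VB}$-subgroupoid with base $E|_U$ and core $K=E^\circ\subseteq C$.
\end{proposition}

\begin{proof}
Let $H$ be the set of $g$ such that $L$ extends regularly near $g$, $E$ extends regularly near $s(g)$ and $t(g)$, and $\bs L_g=E_{s(g)}$, $\bt L_g=E_{t(g)}$. It is open, dense and closed under inversion. For $g\in H$ we have $K^r_g=(\bt^{-1}E)_g^\perp\subseteq L_g$.

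Let $g,h\in H$ be composable. The space $L_g\cdot L_h$ is isotropic, contains $K^r_{gh}$, and is mapped by $\bs$ onto $E_{s(h)}$. So it has dimension $\rk K+\rk E=\dim G$. These spaces therefore form a regular subbundle of $m^*\TT G$. By (M1) it agrees generically with $m^*L$, so it is locally constant along the fibers of the submersion $m$. Thus $L$ extends regularly near $gh$, with $L_{gh}=L_g\cdot L_h$, and $gh\in H$.

Hence $H$ and $L|_H$ are closed under products and inverses. Counting dimensions gives $L\cap\ker\bs=K^r$.
\end{proof}

If $L$ is a multiplicative meromorphic Dirac structure, we write $L_A$ for the Lie algebroid of $L|_H$. By (O3) it is a morphic Dirac structure on $A|_U$.

\section{Meromorphic Dirac algebroids}

\subsection{Definition and main examples}

\begin{definition}\label{def:morph}
A meromorphic Dirac structure $L_A$ on $A$ is \textbf{morphic} if:
\begin{itemize}
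\item[(A1)] it restricts to a morphic Dirac structure on $A|_U$ for a dense open $U\subseteq M$;
\item[(A2)] the projection $\TT A\to V$ maps the germs of meromorphic sections of $L_A$ onto those of the pullback of a meromorphic subbundle $E\subseteq V$.
\end{itemize}
\end{definition}

As in Remark \ref{rem:auto}, (A2) is automatic in the analytic case.

Consider any morphic Dirac structure $L_A$ on $A|_U$, with base $E$. Its core is $K=E^\circ$ because it is Lagrangian, and $\partial K\subseteq E$ because its anchor is tangent to $E$. For a local section $a$ of $A$, define
\[
\theta_a:E\to C/K=E^*\qquad\text{by}\qquad \TT a(e)+\theta_a(e)^\dagger\in L_A .
\]
Then $\theta_a$ is $\KK$-linear in $a$. For a function $f$, the difference $\theta_{fa}-f\theta_a$ is induced by a regular map $V\to C$, since $\TT(fa)$ and $f\,\TT a$ differ by such a map.

\begin{lemma}\label{lem:theta}
A morphic Dirac structure on $A|_U$ is a morphic meromorphic Dirac structure on $A$ if and only if $E$ and all the maps $\theta_a$ are meromorphic on $M$.
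\end{lemma}

\begin{proof}
Let $a_i$ be a local frame, with fiber coordinates $u_i$. The sections $\TT(\sum u_ia_i)$ for constant $u$, together with the core vectors, identify $\TT A$ with the pullback of $V\oplus C$. Then $L_A$ consists of the pairs $(e,c)$ with $e\in E$ and $c+K=\sum u_i\theta_{a_i}e$. So Definition \ref{def:morph} asks exactly that $E$ and $\sum u_i\theta_{a_i}$ be meromorphic. Differentiate with respect to $u_i$ and apply Lemma \ref{lem:descent}.
\end{proof}

We attach to $L_A$ the bundle
\[
B=\{(\eta,c)\in V\oplus C\mid \eta+\partial c\in E\}\big/(0\oplus K),
\]
with the nondegenerate pairing $\pair{[\eta,c],[\eta',c']}=\pair{c,\eta'}+\pair{c',\eta}+\pair{c,\partial c'}$, and the operators
\begin{equation}\label{eq:D}
D_a[\eta,c]=[\,\Lie_a\eta,\ \Lie_ac-\theta_a(\eta+\partial c)\,].
\end{equation}
Lemma \ref{lem:D} will show that $D_a$ is a well defined derivation of $B$ over $\rho(a)$ which preserves the pairing.

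\begin{example}\label{ex:graphs}
Let $L_A$ be the graph of the linear bivector $\pi_A$ of a Lie bialgebroid $(A,d_*)$, or of the $2$-form $\omega_A=-\sigma^*\omega_{can}$ of an IM-$2$-form $\sigma:A\to T^*M$. We allow $d_*$ and $\sigma$ to have meromorphic coefficients. Put
\[
(W,\gamma_a)=(A,\ d_*a)\qquad\text{or}\qquad (W,\gamma_a)=(T^*M,\ d\sigma(a)),
\]
respectively, so that $\gamma_a$ is a meromorphic section of $\wedge^2W$. Then $C=W\oplus K$ and $E\cong W^*$.

By definition, $\theta_a$ is the restriction of $\pi_A$ to the conormal bundle of the graph of $a$, or of $\omega_A$ to its tangent bundle. In both cases this is $\gamma_a$ up to sign. The map $[\eta,w]\mapsto(w,\eta|_W)$, for $w\in W$, identifies $B$ with $W\oplus W^*$, and
\begin{equation}\label{eq:triang}
D_a(w,\xi)=(\Lie_aw\pm i_\xi\gamma_a,\ \Lie_a\xi).
\end{equation}
\end{example}

\subsection{Apparent poles}

Let $D$ be a meromorphic derivation of a meromorphic bundle $B$ on $M$, over a regular vector field $X$. We say that $D$ has \textbf{apparent poles} at $x$ if the equation
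\[
(\partial_\tau+D)\psi=0,\qquad \psi(\tau,y)\in B_y,
\]
has a meromorphic frame of solutions near $(0,x)\in\KK\times M$.

\begin{definition}
A morphic meromorphic Dirac structure has \textbf{apparent poles} if, near every $x\in M$, there is a frame $a_1,\dots,a_k$ of $A$ such that each $D_{a_i}$ has apparent poles at $x$.
\end{definition}

By Proposition \ref{prop:local} below, the choice of frame does not matter.

Let $\mathcal B$ be the $\cM_x$-module of germs of meromorphic sections of $B$. A \textbf{lattice} is a finitely generated $\cO_x$-submodule which spans $\mathcal B$. It is \textbf{stable} if $D$ preserves it. In the analytic case $\cO_x$ is Noetherian and factorial, and an irreducible $p\in\cO_x$ gives a discrete valuation ring $\cO_p\subseteq\cM_x$. A \textbf{$p$-lattice} is defined like a lattice, with $\cO_p$ in place of $\cO_x$.

\begin{theorem}\label{thm:lattice}
Let $D$, $X$ and $x$ be as above.
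\begin{enumerate}
\item If there is a stable lattice, then $D$ has apparent poles at $x$.
\item If $X(x)\neq0$, then $D$ has apparent poles at $x$ if and only if $D\psi=0$ has a meromorphic frame of solutions near $x$.
\item In the analytic case the following are equivalent: $D$ has apparent poles at $x$; there is a stable lattice; there is a stable $p$-lattice for every irreducible $p\in\cO_x$.
\end{enumerate}
\end{theorem}

In (3), only the finitely many factors $p$ of a denominator of the matrix of $D$ impose a condition.

\begin{proof}
(1) Let $b$ be a row of generators, with $Db=bT$ for a regular matrix $T$. Let $S(\tau,y)$ be the regular solution of $(\partial_\tau+X)S=-TS$ with $S(0,\cdot)=1$. The entries of $bS$ are solutions, and they span over the local ring $\cM_{(0,x)}$. So some of them form a frame.

(2) Choose coordinates centered at $x$ with $X=\partial_z$. The vector field $\partial_\tau+X$ is tangent to the slices $\tau-z=\mathrm{const}$. By Lemma \ref{lem:slice}, a frame of solutions restricts to one of these slices, and there it gives a frame killed by $D$. The converse is clear.

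(3) Suppose that the poles are apparent, and put $\cO'=\cO_{(0,x)}$. Setting $\tau=0$ shows that $p$ stays irreducible in $\cO'$, and that $\cO'_p\cap\cM_x=\cO_p$. Let $\Lambda'$ be the $\cO'_p$-span of a frame of solutions. It is preserved by $\partial_\tau+D$, so $\Lambda_p=\Lambda'\cap\mathcal B$ is preserved by $D$. If $b$ is a basis of $\mathcal B$, then $p^n\cO'_pb\subseteq\Lambda'\subseteq p^{-n}\cO'_pb$ for some $n$. Hence $p^n\cO_pb\subseteq\Lambda_p\subseteq p^{-n}\cO_pb$, and $\Lambda_p$ is a $p$-lattice.

Now suppose that stable $p$-lattices $\Lambda_p$ exist. Let $f$ be a denominator of the matrix of $D$ in the basis $b$. We may take $\Lambda_p=\cO_pb$ when $p\nmid f$. Then $\Lambda=\bigcap_p\Lambda_p$ is stable, and $f^n\cO_xb\subseteq\Lambda\subseteq f^{-n}\cO_xb$ for large $n$. So $\Lambda$ is a lattice, and (1) closes the circle.
\end{proof}

In the analytic case, call $p$ \textbf{tangent} to $X$ if $p$ divides $Xp$, and \textbf{transverse} otherwise.

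\begin{lemma}\label{lem:lattices}
A stable $p$-lattice of $\mathcal B$ induces one on its dual, and on every invariant subspace and the corresponding quotient. Moreover:
\begin{enumerate}
\item if $p$ is tangent, and an invariant subspace $\mathcal B'$ and the quotient $\mathcal B/\mathcal B'$ have stable $p$-lattices, then so does $\mathcal B$;
\item if $p$ is transverse, there is at most one stable $p$-lattice.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first assertion take the dual lattice, the intersection and the image. For (1), let $\Lambda'$ be stable in $\mathcal B'$, and let $b_i$ lift a basis of a stable $p$-lattice of the quotient. Every $p^{-n}\Lambda'$ is stable, so $p^{-n}\Lambda'+\sum\cO_pb_i$ is stable for large $n$. For (2), suppose that $v$ has a pole of order $n>0$ with respect to a stable $p$-lattice. Then $D^jv$ has a pole of order exactly $n+j$, so $v$ lies in no stable $p$-lattice.
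\end{proof}

\section{Infinitesimal description of multiplicative Dirac structures with poles}

\subsection{A connection along the source fibers}

Let $L_A$ be a morphic Dirac structure on $A|_U$. Over $t^{-1}(U)\subseteq G$ we have $K^r\subseteq(K^r)^\perp=\bt^{-1}(E)$. Put
\[
N=\bt^{-1}(E)/K^r .
\]
This bundle inherits a pairing and a map $\bs:N\to s^*V$. The map $(\eta,c)\mapsto1_\eta+c$ identifies $B$ with $N|_U$. Let $\cF$ be the distribution on $\bt^{-1}(E)$ obtained by right translating the subalgebroid $L_A$. It is involutive and tangent to the fibers of $\bs$.

\begin{proposition}\label{prop:nabla}
The distribution $\cF$ is the preimage of a flat linear connection $\nabla$ on $N$ along the source fibers of $G$, given by
\begin{equation}\label{eq:nabla}
\nabla_{a^r}[\sigma]=[\,\Lie_{a^r}\sigma-(\theta_a\bt\sigma)^r\,].
\end{equation}
The pairing and the map $\bs$ are parallel, and every $\TT r_\beta$ preserves $\nabla$. If $w\in\TT_hG$ and $g\mapsto[v(g)]$ is a local parallel section over $s^{-1}(t(h))$ with $\bs v=\bt w$, then $gh\mapsto[v(g)\cdot w]$ is parallel.
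\end{proposition}

\begin{proof}
Lift $\theta_a$ locally to a map $E\to C$. By Section \ref{sec:TG}, $\cF$ is spanned by the vertical vectors $K^r$ and by the right translates of the sections $\TT a+\theta_a^\dagger$. The latter are linear vector fields over $a^r$, and \eqref{eq:nabla} gives the associated derivations. As $\cF$ is involutive and contains $K^r$, it descends to an involutive distribution on $N$. This is the flat connection.

The pairing is parallel by (O2), because $L_A$ is isotropic. The remaining statements hold because $\cF$ is tangent to the fibers of $\bs$ and is right-invariant.
\end{proof}

\begin{lemma}\label{lem:D}
The operator $D_a$ is the restriction to the units of $\nabla_{a^r}-\Lie_{a^l}$. In particular it is well defined and preserves the pairing. A section $\psi(\tau,y)\in B_y$ solves $(\partial_\tau+D_a)\psi=0$ if and only if
\[
\tau\longmapsto\TT r_{\beta^a_\tau}\,\psi(\tau,\phi^a_\tau y)\in N_{\beta^a_\tau(y)}
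\]
is parallel for every $y$, wherever these expressions are defined.
\end{lemma}

\begin{proof}
Both operators are derivations of $N$ preserving the pairing, and $a^r-a^l$ is tangent to $M$. The first claim follows by comparing \eqref{eq:D} with \eqref{eq:nabla}.

For the second, we show that the covariant derivative of the displayed curve is the same expression with $(\partial_\tau+D_a)\psi$ in place of $\psi$. By the Leibniz rule we may take $\psi(\tau,\cdot)=\sigma_\tau|_M$, where $\sigma_\tau=r_{\beta^a_\tau}^*\sigma$ for a section $\sigma$ of $N$. The curve is then $\sigma(\beta^a_\tau(y))$. Since $\partial_\tau\sigma_\tau=\Lie_{a^l}\sigma_\tau$, we get
\[
(\partial_\tau+D_a)\psi=(\nabla_{a^r}\sigma_\tau)|_M=(r_{\beta^a_\tau}^*\nabla_{a^r}\sigma)|_M .\qedhere
\]
\end{proof}

Assume now that $L_A$ is meromorphic. Then $N$ and $\nabla$ are meromorphic on all of $G$, by Lemma \ref{lem:theta} and \eqref{eq:nabla}. A \textbf{transport} is a meromorphic isomorphism $P:s^*B\to N$, with meromorphic inverse, which is parallel along the source fibers, and which is regular and equal to the identity at generic units. By Lemma \ref{lem:descent} there is at most one transport on $G$, and at most one germ of a transport at each unit.

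\begin{proposition}\label{prop:local}
For $x\in M$ the following are equivalent:
\begin{enumerate}
\item $D_a$ has apparent poles at $x$ for every local section $a$;
\item this holds for the members of some local frame;
\item there is a transport near $1_x$;
\item $N$ has a parallel meromorphic frame near $1_x$.
\end{enumerate}
\end{proposition}

\begin{proof}
The implications (1)$\Rightarrow$(2) and (3)$\Rightarrow$(4) are clear. For a local frame $a_1,\dots,a_k$, consider the bisections $\beta_u=\beta^{a_1}_{u_1}\cdots\beta^{a_k}_{u_k}$. Both $(u,y)\mapsto\beta_u(y)$ and $(u,y)\mapsto r_{\beta_u}(1_y)$ are charts around $1_x$.

(4)$\Rightarrow$(1). Let $\Phi$ be a parallel frame. Apply Lemma \ref{lem:slice} in the second chart, and replace $\Phi$ by a suitable $r_{\beta_u}^*\Phi$. We may then assume that $\Phi$ has a denominator whose restriction to $M$ has finite order at $x$. Thus $(r_{\beta^a_\tau}^*\Phi)|_M$ is a meromorphic frame near $(0,x)$. It solves the equation by Lemma \ref{lem:D}.

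(2)$\Rightarrow$(3). Let $\Psi_i$ be a frame of solutions for $a_i$. By Lemma \ref{lem:slice}, there is a small $\tau_i$ such that a denominator of $\Psi_i$ has finite order at $x$ on the slice $\tau=\tau_i$. Put
\[
R^i_\tau(y)=\Psi_i(\tau+\tau_i,\phi^{a_i}_\tau y)\,\Psi_i(\tau_i,y)^{-1}:\ B_y\to B_{\phi^{a_i}_\tau y},
\]
and define, in the first chart,
\[
P(u,y)=\TT r_{\beta_u}\circ R^1_{u_1}\circ\dots\circ R^k_{u_k}:\ B_y\to N_{\beta_u(y)} .
\]
This is a meromorphic isomorphism. It has a denominator whose restriction to $u=0$ has finite order, and it is the identity at $u=0$. In particular it is regular at generic points of each slice $Z_j=\{u_1=\dots=u_{j-1}=0\}$. By Lemma \ref{lem:D} and the right invariance of $\nabla$, it is parallel in the direction $u_j$ along $Z_j$.

Write $\nabla=d+\sum\Gamma_j\,du_j$ in the trivialization $P$, so that $\Gamma_j$ vanishes generically on $Z_j$. Suppose that $\Gamma_i=0$ for all $i<j$. Flatness gives $\partial_{u_i}\Gamma_j=0$ for $i<j$. By Lemma \ref{lem:descent}, $\Gamma_j$ is pulled back from $Z_j$, so $\Gamma_j=0$. By induction $P$ is parallel.
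\end{proof}

\begin{proposition}\label{prop:global}
If $G$ is source simply connected and $L_A$ has apparent poles, then there is a transport on $G$.
\end{proposition}

\begin{proof}
Call an open subset of $G$ a box if it carries a parallel meromorphic frame and the restriction of $s$ to it has connected fibers. Every $g\in G$ lies in arbitrarily small boxes. To see this, translate a parallel frame near $1_{t(g)}$ by a bisection through $g$. By Lemma \ref{lem:descent}, the parallel meromorphic sections on a box are the combinations of the frame with coefficients pulled back by $s$.

Hence the sheaf of parallel meromorphic isomorphisms $s^*B\to N$ restricts to a locally constant sheaf on every source fiber, including the fibers which meet or lie in the polar set. These fibers are simply connected. So the germ of the transport at $1_x$ continues uniquely to a germ at each $g\in s^{-1}(x)$.

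The continuation along a path from $1_x$ to $g$ uses a finite chain of boxes, whose transition matrices are meromorphic on a neighborhood of $x$. The same chain therefore computes the germ at every $g'$ close to $g$. So the germs fit together to a transport on $G$.
\end{proof}

\subsection{The Lie algebroid of a multiplicative meromorphic Dirac structure}

We regard $E$ as an isotropic subbundle of $B$, through $e\mapsto[1_e]$.

\begin{proposition}\label{prop:diff}
Let $L$ be a multiplicative meromorphic Dirac structure on $G$. Then $L_A$ is a morphic meromorphic Dirac structure with apparent poles. It has a transport $P$ on $G$, and $L/K^r=P(s^*E)$.
\end{proposition}

\begin{proof}
Over $H$, the source fibers of $L$ are integral manifolds of $\cF$. So $\nabla$ preserves $L/K^r$, and \eqref{eq:nabla} gives
\[
\pair{\theta_a\bt\sigma,\bt\sigma'}=\pair{\Lie_{a^r}\sigma,\sigma'}
\]
for sections $\sigma,\sigma'$ of $L$. Let $e,e'$ be local meromorphic sections of $E$. By (M2) and inversion, $t^*e$ and $t^*e'$ lift locally to meromorphic sections of $L$. Hence $t^*\pair{\theta_ae,e'}$ is meromorphic. By Lemmas \ref{lem:descent} and \ref{lem:theta}, $L_A$ is meromorphic.

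For $g\in H$ define $P_g:B_{s(g)}\to N_g$ by $P_g[w]=[l\cdot w]$, where $l\in L_g$ satisfies $\bs l=\bt w$. This is well defined because $L\cap\ker\bs=K^r$. Its inverse is $[v]\mapsto[l^{-1}\cdot v]$, where $l\in L_g$ satisfies $\bt l=\bt v$. By (M2), both choices of $l$ can be made meromorphically near any point of $G$. The map $P$ is the identity at the units of $H$, and it is parallel by the last part of Proposition \ref{prop:nabla}. So it is a transport, and $P(s^*E)=L/K^r$ by construction. The poles are apparent by Proposition \ref{prop:local}.
\end{proof}

\subsection{Dirac groupoids with poles vs Dirac algebroids with poles}

\begin{theorem}\label{thm:main}
Let $G$ be a source simply connected Lie groupoid, smooth, real analytic or holomorphic, with Lie algebroid $A$. The map $L\mapsto L_A$ is a bijection between
\begin{enumerate}
\item multiplicative meromorphic Dirac structures on $G$, and
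\item morphic meromorphic Dirac structures on $A$ with apparent poles.
\end{enumerate}
It restricts to a bijection between the structures without poles. If $G$ is only source connected, it is still an injection from (1) to (2).
\end{theorem}

\begin{proof}
By Proposition \ref{prop:diff} the map takes values in (2). It is injective because the transport is unique and determines $L$.

Let $L_A$ have apparent poles, and let $P$ be the transport of Proposition \ref{prop:global}. By Proposition \ref{prop:nabla} and Lemma \ref{lem:descent}, $P$ is an isometry and $\bs\circ P=\bs$. Define $L\subseteq\bt^{-1}(E)$ to be the preimage of $P(s^*E)\subseteq N$. It is an isotropic meromorphic subbundle of rank $\rk E+\rk K=\dim G$, and it satisfies (M2).

\emph{Products.} We claim that, for generic composable $(g,h)$,
\begin{equation}\label{eq:cocycle}
P_{gh}^{-1}[l\cdot w]=P_h^{-1}[w]\qquad\text{for all composable } l\in L_g,\ w\in\bt^{-1}(E)_h .
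\end{equation}
Let $w$ be a member of a local meromorphic frame of $\bt^{-1}(E)$. Consider
\[
f(g,h)=P_{gh}^{-1}[l\cdot w(h)]\in B_{s(h)},\qquad\text{where } [l]=P_g[1_{\bt w(h)}].
\]
This does not depend on the representative $l$. It is meromorphic, because $m$ and the two projections from the manifold of composable pairs are submersions. By Proposition \ref{prop:nabla}, its derivative with respect to $g$ vanishes. The fibers of $(g,h)\mapsto h$ are source fibers, so they are connected. By Lemma \ref{lem:descent}, $f$ depends only on $h$. Evaluating at $g=1_{t(h)}$ for generic $h$ proves \eqref{eq:cocycle}. Taking $w\in L_h$, we obtain $L_g\cdot L_h\subseteq L_{gh}$.

\emph{Inverses.} For generic $g$ there is an $h$ such that \eqref{eq:cocycle} holds at both $(g,h)$ and $(g^{-1},gh)$. Given $l\in L_g$, choose $l'\in L_{g^{-1}}$ with $\bs l'=\bt l$, and choose $w\in\TT_hG$ with $\bt w=\bs l$. Two applications of \eqref{eq:cocycle} give $l'\cdot l\cdot w-w\in K^r$. On the other hand $l'-l^{-1}=c\cdot0_{g^{-1}}$ for some $c\in C$, and linearity of the product gives $l'\cdot l\cdot w-w=c\cdot0_h$. So $c\in K$ and $l^{-1}\in L_{g^{-1}}$. Thus $L$ is multiplicative.

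\emph{The Lie algebroid.} Let $H$ be as in Proposition \ref{prop:weil}. The source fiber of $L$ over $e\in E$ is the preimage of the parallel section $g\mapsto P_g[1_e]$. So near generic units it is an integral manifold of $\cF$. Hence the Lie algebroid of $L|_H$ is $L_A$.

\emph{Involutivity.} By (O3), $\mu_L$ is a groupoid morphism over $H$ whose derivative $\mu_{L_A}$ is zero. So $\mu_L$ is locally constant on the source fibers of $L\oplus L\oplus L$, and in particular it is unchanged by adding elements of $K^r$. Through $L/K^r\cong s^*E$ it defines a meromorphic section of $s^*(\wedge^3E^*)$ on $G$. This section has zero derivative along the source fibers and vanishes at the units of $H$. By Lemma \ref{lem:descent} it is zero, so $L$ is a meromorphic Dirac structure.

Finally, suppose that $L_A$ has no poles. The regular sections of $B$ form a stable lattice, so $L_A$ belongs to (2). Since $\nabla$ is regular, $P$ is its ordinary parallel transport, and $L$ has no poles. The converse is (O3).
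\end{proof}

From now on $G$ is source simply connected. We say that $L_A$ \textbf{integrates} if it lies in the image of the map above. The next two results describe situations with no obstruction. The \textbf{defect} of $L_A$ is the generic rank of $\partial^{-1}(E)/K$.

\begin{corollary}\label{cor:defect}
In the analytic case, every morphic meromorphic Dirac structure of defect at most $1$ integrates.
\end{corollary}

\begin{proof}
Fix $x$, $a$ and $p$. By Theorems \ref{thm:main} and \ref{thm:lattice} we must find a stable $p$-lattice. The map $B\to V$, $[\eta,c]\mapsto\eta$, has kernel $Q=\partial^{-1}(E)/K$. Its transpose $C\to B$, $c\mapsto[-\partial c,c]$, has image $Q^\perp$. Both maps intertwine $D_a$ with the regular operators $\Lie_a$. So $Q^\perp$ and $B/Q$ have stable $p$-lattices $\Lambda_1$ and $\Lambda_2$. This settles the case $Q=0$.

Let $Q$ have rank $1$. The form $\pair{c,\partial c'}$ is nondegenerate on $C/\ker\partial$, which has even rank $2\rk\rho$. The image $\bar K$ of $K$ in this space is isotropic. The pairing on $Q$ is pulled back from its quotient $\bar K^\perp/\bar K$, which has even rank and is therefore zero. Thus $Q\subseteq Q^\perp$. If $p$ is tangent, apply Lemma \ref{lem:lattices}(1) to $Q^\perp$ and $B/Q^\perp$.

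If $p$ is transverse, Lemma \ref{lem:lattices}(2) shows that $\Lambda_2$ is dual to $\Lambda_1$, and that $\Lambda_2\cap(Q^\perp/Q)$ is the image of $\Lambda_1$. Let $\kappa$ generate $\Lambda_1\cap Q$. Choose $b\in\mathcal B$ with class in $\Lambda_2$ and $\pair{\kappa,b}=1$. Adding a multiple of $\kappa$, we arrange that $\pair{b,b}=0$. Then $D_ab=\alpha b+v+f\kappa$ with $\alpha\in\cO_p$, $v\in\Lambda_1$ and $f\in\cM_x$. The identity $\pair{D_ab,b}=0$ gives $f=-\pair{v,b}\in\cO_p$. So $\Lambda_1+\cO_pb$ is stable.
\end{proof}

In the holomorphic category, the holomorphic sections $e$ of $V$ with values in $E$ form a coherent sheaf. So there is a smallest effective divisor $\Delta$ on $M$ bounding the poles of all the functions $\pair{\theta_ae,e'}$. We call it the \textbf{polar divisor}. The sections of $A$ vanishing on $\Delta$ form a Lie algebroid $A(-\Delta)$ which agrees with $A$ outside $\Delta$. Thus $L_A$ is also a morphic meromorphic Dirac structure on $A(-\Delta)$.

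\begin{corollary}\label{cor:twist}
Let $G$ be holomorphic and Hausdorff, and let $L_A$ be any morphic meromorphic Dirac structure. Then $A(-\Delta)$ is integrable, and $L_A$ integrates on its source simply connected groupoid. In particular, if $L_A$ has no poles outside an analytic subset of $M$ of codimension at least $2$, then it integrates on $G$.
\end{corollary}

\begin{proof}
A real Lie algebroid with a generically injective morphism, over the identity, to the algebroid of a Hausdorff Lie groupoid is integrable; this is the case of projective singular subalgebroids in \cite{AZ}. If a holomorphic Lie algebroid is integrable as a real one, its source simply connected groupoid is holomorphic \cite{LSX}. These results apply to $A(-\Delta)\to A$.

Let $f$ be a local equation of $\Delta$, and let $a$ be a holomorphic section of $A$. The functions $\pair{\theta_{fa}e,e'}$ are holomorphic. So, by \eqref{eq:D}, $D_{fa}$ preserves the $p$-lattice of classes $[\eta,c]$ such that $\eta$ and $c$ have coefficients in $\cO_p$. Now apply Theorems \ref{thm:lattice} and \ref{thm:main} to $A(-\Delta)$. In the last assertion $\Delta=0$.
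\end{proof}

\subsection{Main examples revisited}

\subsubsection{\textbf{Lie bialgebroids and IM-$2$-forms}}

Consider Example \ref{ex:graphs} in the analytic case. If $L_A$ integrates to $L$, then the projection of $L$ to $T^*G$, respectively $TG$, is generically an isomorphism on the base and on the core. So $L$ is the graph of a meromorphic Poisson bivector, respectively closed $2$-form, which is multiplicative on a dense open subgroupoid. Conversely, the graph of such a tensor satisfies (M1).

Let $p$ be transverse to $X=\rho(a)$. On a section with a pole of order $n>0$ along $p$, the operator $\Lie_a$ multiplies the leading term by $-n\,Xp/p$. Removing leading terms one at a time, we can write
\[
\gamma_a=\Lie_ar+\frac{Xp}{p}\,\gamma',
\]
where $r$ is meromorphic and $\gamma'$ has no pole along $p$. Since $\Lie_ar$ never has a simple pole, the class of $\gamma'$ modulo $p$ is well defined. We call it the \textbf{residue} of $\gamma_a$ along $p$.

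\begin{corollary}\label{cor:res}
In the analytic case, a meromorphic Lie bialgebroid structure $d_*$ on $A$ integrates if and only if the residues of $d_*a$ vanish, for all $a$ in a frame near each point and all $p$ transverse to $\rho(a)$. The same holds for a meromorphic IM-$2$-form $\sigma$, with $d\sigma(a)$ in place of $d_*a$.

The condition is automatic for Lie bialgebroids if the generic isotropy of $A$ has dimension at most $1$. It is automatic for IM-$2$-forms if the generic orbits have codimension at most $1$.
\end{corollary}

\begin{proof}
Use \eqref{eq:triang}. For tangent $p$, a stable $p$-lattice exists by Lemma \ref{lem:lattices}(1). Let $p$ be transverse, and let $W_p,W_p^*$ be the $p$-lattices of sections without poles. By Lemma \ref{lem:lattices}(2), a stable $p$-lattice meets $W$ in $W_p$ and projects onto $W_p^*$. So it has the form
\[
\{(w+h\xi,\xi)\mid w\in W_p,\ \xi\in W^*_p\}
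\]
for a meromorphic $h:W^*\to W$. A $p$-lattice of this form is stable exactly when $\Lie_ah\pm\gamma_a$ has no pole along $p$. Such an $h$ exists if and only if the residue vanishes.

Finally, $\partial W\subseteq W^\circ$ and $W^\circ\cap E=0$. So the defect is the generic rank of $\ker(\partial|_W)$, which is $\ker\rho$ or $\ker\rho^*$. Corollary \ref{cor:defect} gives the last assertions.
\end{proof}

This extends the integration theorems of \cite{MX2} and \cite{BCWZ} to tensors with poles. Both numerical bounds are sharp. On the product of $T\KK$ with the abelian Lie algebra spanned by $e_1,e_2$, let $d_*$ vanish on functions and on the $e_i$, and put $d_*\partial_x=e_1\wedge e_2/x$. The residue is $e_1\wedge e_2$. On the algebroid spanned by $\partial_x$ over $\KK^3$, with coordinates $(x,z,w)$, put $\sigma(\partial_x)=z\,dw/x$. The residue is $dz\wedge dw$.

\subsubsection{\textbf{Foliated groupoids}}

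\begin{example}\label{ex:fol}
Let $M=\KK^2$, with coordinates $(x,z)$. Let $G=\{(x,x',z)\}$ be the family of pair groupoids of the $x$-lines. Its algebroid is spanned by $a=\partial_x$, with fiber coordinate $\dot x$ and dual section $a^*$. For a meromorphic function $\lambda$ on $M$, put
\[
L_A=F\oplus F^\circ,\qquad F=\operatorname{span}(\partial_x+\lambda\dot x\,\partial_{\dot x}).
\]
This is morphic. Indeed, away from the poles it is locally the Lie algebroid of the multiplicative foliation spanned by $v(x,z)\partial_x+v(x',z)\partial_{x'}$, where $\partial_xv=\lambda v$.

Here $E$ is spanned by $\partial_x$ and $a^*$, the core $K$ is spanned by $dz$, and the defect is $2$. We have $\theta_a(\partial_x)=\lambda a$ and $\theta_a(a^*)=-\lambda\,dx$. In the frame $[0,a]$, $[0,dx]$, $[-\partial_x,a]$, $[-a^*,dx]$, the matrix of $D_a$ is $\operatorname{diag}(-\lambda,\lambda,0,0)$. By Theorems \ref{thm:main} and \ref{thm:lattice}(2), $L_A$ integrates if and only if $\partial_xv=\lambda v$ has an invertible meromorphic solution near every point.

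For such a $v$, the Taylor expansion of $\partial_xv/v$ at the origin is $n/x$, with $n\in\mathbb Z$, plus a fraction with no pole along $x$ or $z$. So, in all three categories, $\lambda=\nu/x$ integrates if and only if $\nu\in\mathbb Z$, while $\lambda=1/x^2$ and $\lambda=1/z$ do not integrate. In the last two cases the solutions $e^{-1/x}$ and $e^{x/z}$ are single valued, so the obstruction is not a monodromy. The example also shows that Corollary \ref{cor:defect} is sharp.
\end{example}

\section{Conclusions and final remarks}

Theorem \ref{thm:main} determines the multiplicative Dirac structures with poles of finite order, and Theorem \ref{thm:lattice} makes the answer algebraic in the analytic case. We end with two examples which show why the smooth statement takes the form it does.

First, finite order cannot be dropped. In Example \ref{ex:fol} take $\KK=\R$, with $v=1$ for $x<0$ and $v=2$ for $x>0$. The resulting Dirac structure is multiplicative on a dense open subgroupoid, and it is generically spanned by smooth sections with zeros of infinite order. It has the same Lie algebroid as the structure given by $v=1$. So injectivity fails in this larger class.

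Second, in the smooth category it is not enough for the poles to be apparent at the level of Taylor series. Choose open intervals $I_j\subset(0,1)$ with disjoint closures, tending to $0$. Let $k\geq0$ be a smooth function which is positive exactly on $\bigcup I_j$. Let $\chi$ be a smooth function equal to $c_j$ on $I_j$, where the $c_j$ are distinct positive numbers tending to $0$. On the algebroid spanned by $\partial_x$ over $\R^3$, take
\[
\sigma(\partial_x)=f\,w\,dz,\qquad f(x,z)=\frac{k(x)}{z-\chi(x)} .
\]
By \eqref{eq:triang}, Theorem \ref{thm:lattice}(2) and Lemma \ref{lem:slice}, the poles are apparent exactly when $f$ has local meromorphic primitives $h(x,z)$ in the variable $x$. Formal primitives exist at every point, since the expansion of $f$ is either zero or that of $k(x)/(z-c_j)$.

Suppose that $h$ exists near the origin. Apply Lemma \ref{lem:descent} on a thin strip around the line $z=c_j$. Across $I_j$, the function $h$ gains the term $(z-c_j)^{-1}\int_{I_j}k$. So $h$ is singular along the whole part of this line on one side of $I_j$. A denominator of $h$ therefore vanishes on infinitely many half-lines accumulating on a half-axis. It has infinite order at the origin, a contradiction.

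For smooth groupoids, stable lattices are always sufficient. They also give an exact criterion at every point where the anchor is nonzero, since there one can apply Theorem \ref{thm:lattice}(2) to a frame with all $\rho(a_i)\neq0$. At the zeros of the anchor we do not claim that they are necessary, and the exact criterion is the one in Theorem \ref{thm:main}.

\end{document}
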